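\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{{\cal C}}
\newcommand{\Sk}{{\cal S}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\ $\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Graded Spherical Functions and the\\ Categorical Finiteness Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gunningham, Jordan, and Vazirani conjectured that, for generic $q$, the category of modules over the skein category of a closed surface has a compact projective generator. We prove this for every connected reductive group, every genus $g$, and every $q$ which is not a root of unity. The generator is explicit. If the derived group is simply connected of rank $r$, it has at most $3^r$ summands, and for $g\geq 2$ the sharp bound on its colors in the root lattice is $(2g-2)\rho$. The proof resembles Letzter's method of computing top degree terms with graded spherical functions. It extends to punctured surfaces with fixed central characters.
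\end{abstract}

\centerline{INTRODUCTION}
\bigskip

A basic theorem of quantum topology, conjectured by Witten and proved in [GJS], says that the skein module of a closed oriented three-manifold is finite dimensional when the quantum parameter $q$ is generic. One dimension lower, a reductive group $G$ and a closed oriented surface $\Sigma$ determine a skein category $\Sk(\Sigma)$. Its modules quantize the sheaves on the stack of $G$ local systems on $\Sigma$ ([BBJ], [C]). The module category has an obvious infinite family of compact projective generators, one for each dominant weight. Gunningham, Jordan, and Vazirani [GJV, Section 1.3] proposed the following categorification of Witten's conjecture.

\medskip
\noindent{\bf Categorical Finiteness Conjecture.} {\it For generic $q$, the category of $\Sk(\Sigma)$ modules has a compact projective generator.}
\medskip

The conjecture is proved in [GJV] when $\Sigma$ is the torus and $G$ is $GL_N$ or $SL_N$. That proof uses Schur-Weyl duality and the representation theory of double affine Hecke algebras. The same paper announces a proof by Detcherry and Jordan for $SL_2$ in any genus, which we have not seen. The corresponding question for equivariant $D$ modules is studied in [BGR].

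Our main result (Theorem 5.2) establishes the conjecture for all connected reductive groups, all genera, and all $q$ which are not roots of unity. Let $g$ be the genus of $\Sigma$. Call a dominant weight $\lambda$ {\it admissible} if
$$(\omega,\ \lambda-(2g-2)\rho)=0\quad\hbox{whenever $\omega$ and $\lambda-2\omega$ are dominant weights.}$$
There are only finitely many admissible weights, and the sum of the corresponding simple modules is a generator. When the derived group of $G$ is simply connected of rank $r$, their number is at most $3^r$, whatever the genus. For such groups and $g\geq 2$, the colors $\lambda\leq\nu$ generate all colors in the root lattice if and only if $\nu\geq(2g-2)\rho$ (Theorem 5.3). In particular the empty object, which is a generator for $GL_N$ on the torus, is not one in higher genus when $N\geq 2$. We also show that the conclusion of the conjecture fails at every root of unity, and that it holds for punctured surfaces once a central character is fixed at each puncture.

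Our use of top degree terms is suggested by Letzter's work on quantum zonal spherical functions [L, Section 5]. To find the radial component of a central element without writing that element down, she filters the quantized enveloping algebra. Over the associated graded algebra, her highest weight modules differ only by a shift of weight, and a central element acts through one element of the torus. She first shows that the top degree term of the radial component has a simple form. She then identifies this term by applying it to a graded spherical function. Our argument has a similar outline, although no theorem of [L] is needed. We filter $\Sk(\Sigma)$ by highest weights, so that tensoring with a simple module becomes a shift of weight. The role of the central element is played by the operator which carries a strand around a disc removed from $\Sigma$. Its top degree term is a scalar, and a graded spherical function shows that this scalar is $q^{2(\omega,\lambda-(2g-2)\rho)}$. When the disc is put back, the scalar must equal $1$.

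Several other ideas enter. The graded pieces of our filtration are modeled on the theory of minimal $K$ types ([PRV], [V]). Theorem 2.3 rests on the exact sequence of [G] and on the known fact that a surface braid group collapses to a Heisenberg group when the half twist is made central (see [BPS]). For $SL_2$ and the sphere, our scalar accounts for the torsion found in [HP]. The weight $(2g-2)\rho$ occurs in the balancing condition for Heisenberg local systems in [BFS]. Restricting a diagram to a Levi subgroup, with a correction by rotation numbers, goes back to Turaev's coproduct ([T], see also [GG]).

The paper is organized as follows. Section 1 fixes notation. Section 2 introduces the filtration and shows that the top degree term of a loop depends, up to a scalar, only on its homology class. Graded spherical functions are constructed in Section 3 and used in Section 4 to compute the scalar. The conjecture is proved in Section 5, together with the sharp bound and an application to three-manifolds. Section 6 treats punctured surfaces. An appendix lists the admissible weights in rank at most two.

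\section{Background and Notation}

Let $G$ be a connected complex reductive group and let $P$ be the character lattice of a maximal torus. Write $\alpha_1,\dots,\alpha_r$ for the simple roots, $Q$ for their ${\bf Z}$ span, $Q^+$ for their ${\bf N}$ span, and $\rho$ for half the sum of the positive roots. The {\it coordinates} of $\lambda\in P$ are the integers $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$, and $P^+$ is the set of weights with nonnegative coordinates. We write $\mu\leq\lambda$ if $\lambda-\mu\in Q^+$. Only finitely many dominant weights lie below a given one.

Fix a Weyl invariant positive definite form with $(\alpha_i,\alpha_i)\in 2{\bf Z}$ and $(P,P)\subset e^{-1}{\bf Z}$ for some positive integer $e$. Let $k$ be a field of characteristic zero with a chosen nonzero element $q^{1/e}$. Except in Proposition 5.5, we assume that

\medskip
\centerline{$q$ is not a root of unity.}
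\medskip

Let $U$ be the quantized enveloping algebra with generators $E_i$, $F_i$, and $\tau(\mu)$ for $\mu\in P$. The $\tau(\mu)$ are grouplike, and
$$\Delta(E_i)=E_i\otimes 1+\tau(\alpha_i)\otimes E_i,\qquad \Delta(F_i)=F_i\otimes\tau(-\alpha_i)+1\otimes F_i.$$
Let $\C$ be the category of finite dimensional $P$ graded $U$ modules on which $\tau(\mu)$ acts in weight $\nu$ by $q^{(\mu,\nu)}$. It is semisimple, with simple objects $L(\lambda)$ for $\lambda\in P^+$ ([J, Chapters 5 and 6]). It is also a ribbon category. We use the braiding inverse to that of [J, Chapter 7], which has the form
\begin{equation}
c_{X,Y}={\rm flip}\circ q^{(\ ,\ )}\circ\sum_{\beta\in Q^+}\Theta_\beta,\qquad \Theta_0=1,\quad\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta.
\end{equation}
Here $q^{(\ ,\ )}$ multiplies $X_\mu\otimes Y_\nu$ by $q^{(\mu,\nu)}$. Diagrams are read upward, and $c_{X,Y}$ is drawn with $X$ passing over $Y$. Thus at a crossing of two upward strands, of either sign, the strand passing under gains a weight in $Q^+$ and the strand passing over loses that weight.

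The duality maps $X^*\otimes X\to k$ and $k\to X\otimes X^*$ are those of vector spaces. In terms of dual bases, the other two are
\begin{equation}
1\mapsto\sum_a x_a^*\otimes\tau(2\rho)x_a,\qquad x\otimes x^*\mapsto x^*(\tau(-2\rho)x).
\end{equation}
They are the cup and the cap traversed from left to right. Hence each full counterclockwise turn of a strand contributes $\tau(2\rho)$.

For $J\subseteq\{1,\dots,r\}$, let $U_J$ be generated by all $\tau(\mu)$ and the $E_j,F_j$ with $j\in J$. Define $Q_J$, $\rho_J$, and the ribbon category $\C_J$ for $U_J$ just as above, and write $c^J$ for the braiding. Restriction $\C\to\C_J$ is a strict monoidal functor. If $\mu_j=0$ for all $j\in J$, then $\tau(\mu)$ is central in $U_J$, and $\C_J$ contains a one dimensional module $k_\mu$ of weight $\mu$.

(Other customary ribbon structures, such as the one giving the Kauffman bracket, multiply $\tau(2\rho)$ by a character $P/Q\to\{\pm1\}$. If the same change is made in $\C_J$, its only effect below is an overall sign in the functions $\varphi_J$.)

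Let $S$ be a connected oriented surface. The objects of the skein category $\Sk(S)$ are finite sets of framed points of $S$ colored by objects of $\C$. The morphisms are linear combinations of $\C$ colored ribbon graphs in $S\times[0,1]$, with source at level $0$ and target at level $1$. They are taken modulo isotopy and modulo all relations which hold in a ball under the Reshetikhin-Turaev functor [RT]. See [C] or [GJV, Section 2] for details. We fix a square in $S$. This gives a functor $\C\to\Sk(S)$, which we omit from the notation, and a row of points in the square is identified with the tensor product of its colors. Every object of $\Sk(S)$ is isomorphic to an object of $\C$.

An $\Sk(S)$ module is a linear functor from $\Sk(S)^{\rm op}$ to vector spaces. We say that an object $\Gamma$ {\it generates} an object $Y$ if the identity of $Y$ is a finite sum of morphisms factoring through $\Gamma$. If $\Gamma$ generates every object, then it represents a compact projective generator, and $\Sk(S)$ modules are the same as right modules over $\End(\Gamma)$. Conversely, a compact projective module is a summand of a representable one. So a compact projective generator exists only if some $\Gamma$ generates every object. Disconnected surfaces are handled one component at a time.

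\section{A Filtration of the Skein Category}

In this section we filter $\Sk(S)$ by highest weights and study the top degree terms of braids.

Given $\lambda\in P^+$, let ${\cal I}_\lambda$ be the ideal of $\Sk(S)$ spanned by the morphisms which factor through some $L(\mu)$ with $\mu<\lambda$. Set
$$A_\lambda(S)=\End_{\Sk(S)}(L(\lambda))/{\cal I}_\lambda.$$
An inclusion of surfaces $S\subseteq S'$ induces a unital algebra homomorphism $A_\lambda(S)\to A_\lambda(S')$.

\begin{lemma} Let $\Lambda\subset P^+$ be a finite set such that $A_\lambda(S)=0$ for all $\lambda\notin\Lambda$. Then $\bigoplus_{\lambda\in\Lambda}L(\lambda)$ generates every object of $\Sk(S)$.
\end{lemma}

\pf It suffices to generate each $L(\lambda)$. If $\lambda\notin\Lambda$, the identity of $L(\lambda)$ is a sum of morphisms factoring through objects $L(\mu)$ with $\mu<\lambda$. Now use induction on $\lambda$.\epf

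We say that $Y\in\C$ has {\it top weight} $\lambda$ if $\dim Y_\lambda=1$ and all weights of $Y$ are $\leq\lambda$. Top weights add under tensor products. Such a $Y$ is the sum of $L(\lambda)$ and of modules $L(\mu)$ with $\mu<\lambda$. Hence $\End_{\Sk(S)}(Y)/{\cal I}_\lambda$ is canonically isomorphic to $A_\lambda(S)$. Write $\gr f\in A_\lambda(S)$ for the image of $f\in\End_{\Sk(S)}(Y)$, and call it the {\it top degree term} of $f$.

\begin{lemma} If $Y$ has top weight $\lambda$ and $f\in\End_{\C}(Y)$, then $\gr f$ is the scalar by which $f$ acts on $Y_\lambda$.
\end{lemma}

\pf The difference between $f$ and this scalar vanishes on $L(\lambda)$, so it factors through the other summands of $Y$.\epf

Now suppose that $\omega$ and $\lambda-2\omega$ are dominant, and set
\begin{equation}
Y=L(\omega)\otimes L(\omega)\otimes L(\lambda-2\omega).
\end{equation}
This module has top weight $\lambda$. We view it as three colored points $p_1,p_2,p_3$ in the square, from left to right. A framed braid in $S$ on these points which returns $p_3$ to itself is an automorphism of $Y$.

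\begin{theorem} Assume that $A_\lambda(S)\neq0$. There is a homomorphism
$$h:H_1(S;{\bf Z})\to A_\lambda(S)^\times/k^\times$$
with the following property. If $b$ is a framed braid in which one of $p_1,p_2$ travels along a loop $\gamma$ and the other two points stay fixed, then $\gr b$ represents $h([\gamma])$.
\end{theorem}

\pf Let $B$ be the group of braids in $S$ on $p_1,p_2,p_3$ which return $p_3$ to itself. A change of framing multiplies a braid by a nonzero scalar. So $\gr$ defines a homomorphism $\eta:B\to A_\lambda(S)^\times/k^\times$. By Lemma 2.2, $\eta$ kills every braid supported in the square.

The pure braid group is the fundamental group of the complement of the three diagonals in $S\times S\times S$. Each diagonal has codimension two, and it remains connected when the other two are removed. By general position, the pure braid group maps onto $\pi_1(S)^3$, and the kernel is normally generated by one meridian of each diagonal (compare [G]). These meridians can be chosen in the square. Hence on pure braids $\eta$ factors through a homomorphism
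$$(\gamma_1,\gamma_2,\gamma_3)\mapsto\eta_1(\gamma_1)\eta_2(\gamma_2)\eta_3(\gamma_3),$$
where the $\eta_i$ are homomorphisms on $\pi_1(S)$ whose images commute with one another.

Let $\sigma\in B$ be the half twist of $p_1$ and $p_2$ in the square. Conjugation by $\sigma$ interchanges the first two factors of $\pi_1(S)^3$. Since $\eta(\sigma)=1$, we get $\eta_1=\eta_2$. The image of $\eta_1$ is therefore abelian, and $\eta_1$ factors through $H_1(S;{\bf Z})$.\epf

\section{Graded Spherical Functions}

From now on $\Sigma$ is a closed connected oriented surface of genus $g$, and $\So$ is the complement of an open disc $O$. In this section we construct linear functions on $A_\lambda(\So)$ which take the value $1$ at the identity.

Present $\So$ as the fixed square with $2g$ bands attached along its right side. Choose an orientation preserving immersion of $\So$ in the plane which is the identity on the square. It gives a meaning to the word ``upward'' at each point of $\So$, and so to rotation numbers of curves. By the Gauss-Bonnet theorem, the positively oriented boundary of $\So$ has rotation number $\chi(\So)=1-2g$.

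We draw a ribbon graph in $\So\times[0,1]$ by projecting it to $\So$, with higher levels passing over lower ones. Before projecting, we drag its source along $\So\times\{0\}$ to the bottom side of the square, and its target along $\So\times\{1\}$ to the top side. After an isotopy, the projection consists of monotone segments and finitely many {\it elementary pieces}: upright coupons, crossings of upward strands, cups, and caps. We call this a {\it diagram}. Each elementary piece is a morphism of $\C$.

Let $Y$ have top weight $\lambda$, and let $J$ be any set of indices such that $\lambda_j=0$ for $j\in J$. The empty set is always allowed. For $j\in J$, neither $\lambda+\alpha_j$ nor its reflection $\lambda-\alpha_j$ is a weight of $Y$. So the inclusion of $Y_\lambda$ and the projection onto it are morphisms
$$v:k_\lambda\to Y,\qquad v^*:Y\to k_\lambda$$
of $\C_J$, with $v^*v=1$.

Let $D$ be a diagram of an endomorphism of $Y$. Replace each elementary piece by a coupon carrying {\it the same linear map}, now regarded as a morphism of $\C_J$. Attach $v$ to the source and $v^*$ to the target. Join the two free ends by an arc colored $k_\lambda$ which runs in $O$, just outside the left half of the square. The result is a closed $\C_J$ colored graph $D_J$ lying flat in $\Sigma\times\{1/2\}$. Fix an orientation preserving embedding of $\Sigma\times[0,1]$ in ${\bf R}^3$, and define $\varphi_J(D)\in k$ to be the Reshetikhin-Turaev invariant of $D_J$ for the ribbon category $\C_J$.

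\begin{lemma} The rule $D\mapsto\varphi_J(D)$ defines a linear function on $\End_{\Sk(\So)}(Y)$ with $\varphi_J(1)=1$.
\end{lemma}

\pf By general position, as in [RT], the relations among diagrams are generated by isotopies through diagrams and by relations inside small upright rectangles. A relation of the second kind equates two combinations of diagrams in the rectangle which define the same morphism of $\C$. An isotopy through diagrams changes $D_J$ by an isotopy. In a rectangle, the morphism defined by a diagram is built from its elementary pieces by composition and tensor product. Restriction to $\C_J$ preserves both operations. So a relation of the second kind becomes a skein relation for $\C_J$, and $\varphi_J$ is well defined. For the identity, $D_J$ is a trivial circle colored $k_\lambda$. Its value is $q^{(2\rho_J,\lambda)}=1$.\epf

\begin{lemma} Suppose that $f\in\End_{\Sk(\So)}(Y)$ factors through $X\in\C$ and that $\varphi_J(f)\neq0$. Then $X$ has a weight in $\lambda+Q^++Q_J$. If $X=L(\mu)$, then $\mu\geq\lambda$.
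\end{lemma}

\pf Write $f=f_2f_1$ with $f_1:Y\to X$ and $f_2:X\to Y$. Then $f$ has a diagram $D$ made of a lower layer, which contains the source, and an upper layer, which contains the target. The layers are joined at a single point of an edge colored $X$. Wherever the two layers cross, the lower one passes under.

Each object of $\C_J$ is a direct sum of submodules indexed by the cosets in $P/Q_J$ which contain its weights. Hence $D_J$ is a sum of terms in which a coset is assigned to each oriented segment. Consider a nonzero term. At a cup, a cap, or a coupon of $D$, the sum of the incoming cosets equals the sum of the outgoing cosets. The same is true at a crossing within the lower layer. At a crossing between the layers, the lower layer gains an element of $Q^+$, by (1.1). The coset entering the lower layer at the source is that of $\lambda$. Summing over the lower layer, we see that the coset leaving it along the edge $X$ meets $\lambda+Q^+$. This proves the first assertion.

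If $X=L(\mu)$, it follows that $\mu-\lambda=\beta+\beta'$, where $\beta$ is a nonnegative combination of the $\alpha_i$ with $i\notin J$ and $\beta'\in Q_J$. For $j\in J$ we have $\beta'_j=\mu_j-\beta_j\geq0$. The inverse of a Cartan matrix of finite type has nonnegative entries, so $\beta'\in Q^+$.\epf

In particular $\varphi_J$ vanishes on ${\cal I}_\lambda$, so $\varphi_J(f)$ depends only on $\gr f$. We call $\varphi_J$ a {\it graded spherical function}. Taking $J$ empty shows that $A_\lambda(\So)\neq0$ for every $\lambda\in P^+$.

\section{Computing Top Degree Terms}

We now fill in the disc $O$ and determine the effect on graded spherical functions and on top degree terms.

Let $D$ be a diagram containing a short upward segment next to the left side of the square. Regard this segment as part of a curve parallel to $\partial\So$, and replace it by the complementary arc of that curve. The new arc passes over the source, passes under the target, and has no other crossings. We call the resulting diagram $D'$ a {\it slide} of $D$.

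A ribbon graph in $\Sigma\times[0,1]$ can be moved off the vertical segment over the center of $O$, and so can the ball in which a skein relation takes place. A generic isotopy crosses this segment finitely many times. Each such passage is a slide, once the moving edge is reversed and its color dualized if necessary. Therefore the morphism spaces of $\Sk(\Sigma)$ are those of $\Sk(\So)$ modulo the relations $D=D'$.

For each $J$, set
$$\lambda^J=(2g-2)(\rho-\rho_J).$$
This weight lies in $Q$, and its coordinates in $J$ are zero. When $g\geq1$, its other coordinates are at least $2g-2$.

\begin{lemma} Let $Y$, $\lambda$, and $J$ be as in Section 3, and let $D'$ be a slide of $D$. Then $\varphi_J(D')$ is the invariant of the graph obtained from $D_J$ by inserting the central element $\tau(2\lambda-2\lambda^J)$ of $U_J$ on the short segment.
\end{lemma}

\pf Let $X$ be the color of the segment. In $D'_J$, the cups, caps, and crossings of the new arc are coupons coming from $\C$. We convert them into cups, caps, and crossings of $\C_J$.

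The new arc starts upward, makes a half turn to the left, follows the boundary in the positive direction, and ends with a second half turn to the left. Its rotation number is $(1-2g)+1=2-2g$. By (1.2), converting its cups and caps produces the factor
$$\tau(2\rho-2\rho_J)^{2-2g}=\tau(-2\lambda^J).$$

The arc crosses the source from left to right and the target from right to left. These crossings are $c_{X,Y}$ and $c_{Y,X}$. For $\beta\neq0$, the space $U^+_\beta$ kills $Y_\lambda$, and $v^*$ kills $U^-_{-\beta}Y$. Hence (1.1) gives
$$c_{X,Y}(1\otimes v)=(v\otimes1)\,c^J_{X,k_\lambda},\qquad (1\otimes v^*)\,c_{Y,X}=c^J_{k_\lambda,X}\,(v^*\otimes1).$$
So the arc now crosses only the strand $k_\lambda$, once over and once under, by braidings of $\C_J$. Each of these two braidings is the flip composed with the action of $\tau(\lambda)$ on $X$. Thus $c^J_{k_\lambda,X}$ equals $(c^J_{X,k_\lambda})^{-1}$ composed with the action of $\tau(2\lambda)$ on $X$.

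At the cost of the factor $\tau(2\lambda)$, we may therefore assume that the arc passes over at both crossings. It can then be lifted above the rest of the graph and pulled across $O$, back to the short segment. This is an isotopy in $\Sigma\times[0,1]$. Both factors are central in $U_J$, so they may be collected on that segment.\epf

Let $Y$ be as in (2.1), and let $s_\omega\in\End_{\Sk(\So)}(Y)$ be obtained from the identity by a slide of the left strand.

\begin{theorem} If $\omega$ and $\lambda-2\omega$ are dominant, then in $A_\lambda(\So)$ we have
$$\gr s_\omega=q^{2(\omega,\,\lambda-(2g-2)\rho)}.$$
\end{theorem}

\pf The morphism $s_\omega$ is a framed braid in which $p_1$ travels once around $\partial\So$ while $p_2$ and $p_3$ stay fixed. This loop is zero in $H_1(\So;{\bf Z})$. By Theorem 2.3, $\gr s_\omega$ is a scalar. By Lemmas 3.1 and 3.2, the scalar is $\varphi_\emptyset(s_\omega)$. By Lemma 4.1, this is the eigenvalue of $\tau(2\lambda-2(2g-2)\rho)\otimes1\otimes1$ on $Y_\lambda$. The first tensor factor of $Y_\lambda$ has weight $\omega$, and the formula follows.\epf

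\begin{corollary} If $A_\lambda(\Sigma)\neq0$, then $\lambda$ is admissible.
\end{corollary}

\pf Suppose that $\omega$ and $\lambda-2\omega$ are dominant. In $\Sk(\Sigma)$ we have $s_\omega=1$. So Theorem 4.2 gives $q^{2(\omega,\lambda-(2g-2)\rho)}=1$ in the nonzero algebra $A_\lambda(\Sigma)$. Since $q$ is not a root of unity, the exponent is zero.\epf

The same functions show that certain admissible weights cannot be avoided.

\begin{theorem} Let $g\geq1$ and let $J$ be arbitrary. If a sum of modules $L(\mu)$ generates $L(\lambda^J)$ in $\Sk(\Sigma)$, then $\mu\geq\lambda^J$ for one of its summands. In particular, $A_{\lambda^J}(\Sigma)\neq0$.
\end{theorem}

\pf Take $Y=L(\lambda^J)$. The central element in Lemma 4.1 is then $1$, so $\varphi_J$ is invariant under slides. Thus it descends to $\End_{\Sk(\Sigma)}(Y)$. Since $\Sk(\So)\to\Sk(\Sigma)$ is full, Lemma 3.2 continues to hold for morphisms of $\Sk(\Sigma)$. The theorem follows because $\varphi_J(1)=1$.\epf

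\section{Compact Projective Generators}

In this section we count the admissible weights and prove the conjecture.

For each $i$, choose $\varpi_i\in P$ with $\langle\varpi_i,\alpha_j^\vee\rangle=d_i\delta_{ij}$, where the positive integer $d_i$ is as small as possible. All $d_i$ equal $1$ exactly when the derived group of $G$ is simply connected. Let $\zeta_1,\dots,\zeta_m$ be a basis for the lattice of weights all of whose coordinates are zero. Given $\lambda\in P^+$, set
$$J(\lambda)=\{j\ |\ \lambda_j<2d_j\}.$$
Note that $\omega$ and $\lambda-2\omega$ are dominant when $\omega$ is one of the $\zeta_a$, or is $\varpi_i$ with $i\notin J(\lambda)$.

\begin{lemma} Let $J$ be a set of indices. An element of ${\bf Q}P$ which is orthogonal to all $\zeta_a$, and to all $\varpi_i$ with $i\notin J$, lies in ${\bf Q}Q_J$. Consequently a weight $\lambda$ is determined by the numbers
\begin{equation}
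\lambda_j\ \ (j\in J),\qquad(\varpi_i,\lambda)\ \ (i\notin J),\qquad(\zeta_a,\lambda)\ \ (1\leq a\leq m).
\end{equation}
\end{lemma}

\pf The orthogonal complement of the $\zeta_a$ is ${\bf Q}Q$. On this space, pairing with $\varpi_i$ is a nonzero multiple of the coefficient of $\alpha_i$. This gives the first assertion. If all the numbers (5.1) vanish, then $\lambda$ lies in ${\bf Q}Q_J$ and is orthogonal to it, so $\lambda=0$.\epf

\begin{theorem} Let $G$ be a connected reductive group, let $\Sigma$ be a closed connected oriented surface of genus $g$, and assume that $q$ is not a root of unity. The set $\Lambda_g$ of admissible weights has at most $\prod_i(2d_i+1)$ elements, and
$$\Gamma_g=\bigoplus_{\lambda\in\Lambda_g}L(\lambda)$$
represents a compact projective generator of the category of $\Sk(\Sigma)$ modules.
\end{theorem}

\pf Let $\lambda$ be admissible and put $J=J(\lambda)$. The pairings in (5.1) then agree with those of $(2g-2)\rho$. By Lemma 5.1, $\lambda$ is determined by $J$ and by the coordinates $\lambda_j\in\{0,\dots,2d_j-1\}$ for $j\in J$. This leaves $2d_i+1$ choices for each index $i$. The second assertion follows from Corollary 4.3 and Lemma 2.1.\epf

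There are no nonzero morphisms in $\Sk(\Sigma)$ between $L(\lambda)$ and $L(\mu)$ unless $\lambda-\mu\in Q$, since the class of a color in $P/Q$ is conserved along a ribbon graph. So the colors in $Q$ span a direct factor of $\Sk(\Sigma)$, the one containing the empty object.

\begin{theorem} Assume that $g\geq2$ and that the derived group of $G$ is simply connected.
\begin{enumerate}
\item[(i)] Let $\lambda\in P^+$ have no coordinate equal to $1$. Then $A_\lambda(\Sigma)\neq0$ if and only if $\lambda$ is one of the $2^r$ weights $\lambda^J$.
\item[(ii)] Let $\nu\in P^+\cap Q$. The sum of the $L(\lambda)$ with $\lambda\leq\nu$ generates $L(\mu)$ for every $\mu\in P^+\cap Q$ if and only if $\nu\geq(2g-2)\rho$.
\end{enumerate}
\end{theorem}

\pf (i) Suppose that $A_\lambda(\Sigma)\neq0$, and put $J=J(\lambda)$. Then $\lambda$ is admissible and $\lambda_j=0$ for $j\in J$. So $\lambda$ and $\lambda^J$ give the same numbers (5.1), and $\lambda=\lambda^J$. The converse is Theorem 4.4.

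(ii) Necessity is Theorem 4.4 with $J$ empty. For sufficiency, let $\lambda\in Q$ be admissible, and set $\beta=(2g-2)\rho-\lambda$ and $J=J(\lambda)$. By Lemma 5.1, $\beta$ lies in ${\bf Q}Q_J\cap Q=Q_J$. For $j\in J$ we have $\beta_j\geq2g-3>0$. Hence $\beta\in Q^+$, as in the proof of Lemma 3.2. Thus every admissible weight in $Q$ is at most $(2g-2)\rho$. Now apply Theorem 5.2.\epf

We do not decide which admissible weights with a coordinate equal to $1$ have $A_\lambda(\Sigma)\neq0$. So $\Gamma_g$ may have redundant summands.

\begin{corollary} Let $\Sigma$ be embedded in the interior of an oriented three-manifold $M$. The skein module of $M$ is spanned by ribbon graphs which meet $\Sigma$ in at most one point, with an admissible color. In particular, the Kauffman bracket skein module of $M$ over $k$ is spanned by links which meet $\Sigma$ in at most $\max(1,2g-2)$ points.
\end{corollary}

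\pf A ribbon graph transverse to $\Sigma$ restricts to an identity morphism in a collar of $\Sigma$. By Theorem 5.2, this identity is a sum of morphisms factoring through modules $L(\lambda)$ with $\lambda\in\Lambda_g$. For $SL_2$, an admissible weight is $0$, $1$, or $2g-2$, and $L(n)$ is a summand of $L(1)^{\otimes n}$.\epf

The hypothesis on $q$ cannot be dropped. At a root of unity we take $\C$ to be the ribbon category of tilting modules for the divided power form of $U$.

\begin{proposition} If $q$ is a root of unity and $G$ is not trivial, then the category of $\Sk(\Sigma)$ modules has no compact projective generator.
\end{proposition}

\pf For $J$ empty, Lemma 3.1, the first assertion of Lemma 3.2, and Lemma 4.1 use only (1.1) and (1.2). These formulas remain valid for tilting modules. Choose $\ell>0$ with $(q^{1/e})^\ell=1$, and let $\Gamma$ be any object of $\C$. There is a dominant weight $\lambda\in(2g-2)\rho+\ell P$ which is longer than every weight of $\Gamma$. Then $\Gamma$ has no weight in $\lambda+Q^+$. Let $Y$ be the indecomposable tilting module with top weight $\lambda$. The element $\tau(2\lambda-2(2g-2)\rho)$ acts as $1$ on all modules, so $\varphi_\emptyset$ descends to $\End_{\Sk(\Sigma)}(Y)$. It kills every morphism factoring through $\Gamma$, but not the identity. Hence $\Gamma$ does not generate $Y$.\epf

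\section{Punctured Surfaces}

Lemmas 3.1 and 3.2 show that no object generates all of $\Sk(\So)$ unless $G$ is trivial. In this section we show that finiteness returns when the central characters at the punctures are fixed.

Let $Z$ be the Grothendieck ring of $\C$ with coefficients in $k$. Choose distinct points $x_1,\dots,x_n\in O$ and algebra homomorphisms $\chi_1,\dots,\chi_n:Z\to k$. Let $\Sk(\Sigma;\chi)$ be the quotient of $\Sk(\Sigma\setminus\{x_1,\dots,x_n\})$ by the relations which set a small horizontal circle around $x_l$, colored $X$, equal to $\chi_l([X])$.

Let $R$ be a disc with one puncture. Small circles around the puncture make each $\End_{\Sk(R)}(V)$ an algebra over $Z$. The next lemma is a weak form of separation of variables [JL], and is proved by another top degree argument.

\begin{lemma} For each $V\in\C$, the $Z$ module $\End_{\Sk(R)}(V)$ is finitely generated.
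\end{lemma}

\pf Place the puncture to the left of the marked point. Cut $R\times[0,1]$ along a wall from the puncture to the boundary, and fuse the strands which cross the wall. This shows that $\End_{\Sk(R)}(V)$ is spanned by elements $[\psi]$, where $\psi\in\End_\C(L(\nu)\otimes V)$ and the two ends colored $L(\nu)$ are joined around the puncture. We call $\nu$ the degree of $\psi$.

Let $v_\nu$ and $v_\nu^*$ be the inclusion of and the projection onto the highest weight space of $L(\nu)$, and set
$$t(\psi)=(v_\nu^*\otimes1)\,\psi\,(v_\nu\otimes1)\in\End_k(V).$$
The map $t$ is injective in each degree. Indeed, $\psi$ corresponds to a highest weight vector of weight $\nu$ in $L(\nu)\otimes V\otimes V^*$, and a nonzero highest weight vector has a nonzero component in $L(\nu)_\nu\otimes V\otimes V^*$.

The product $[L(\nu')]\cdot[\psi]$ is obtained by closing up $1\otimes\psi$ along $L(\nu')\otimes L(\nu)$. Decomposing this tensor product gives $[\psi']$ plus terms of lower degree, where $\psi'$ has degree $\nu'+\nu$ and $t(\psi')=t(\psi)$. So the images of $t$ in the various degrees form a graded submodule of $k[P^+]\otimes\End_k(V)$ over the monoid algebra $k[P^+]$. The monoid $P^+$ is finitely generated, so this algebra is Noetherian. Thus the submodule has finitely many homogeneous generators $t(\psi_a)$. By induction on the degree, the $[\psi_a]$ generate $\End_{\Sk(R)}(V)$ over $Z$.\epf

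\begin{theorem} For every genus and all $\chi_1,\dots,\chi_n$, the category of $\Sk(\Sigma;\chi)$ modules has a compact projective generator.
\end{theorem}

\pf Define $A_\lambda$ for $\Sk(\Sigma;\chi)$ as in Section 2. The proof of Lemma 2.1 applies unchanged, so it suffices to show that only finitely many $A_\lambda$ are nonzero.

Fix $\omega\in P^+$. Suppose that $\lambda-2\omega$ is dominant and that $A_\lambda\neq0$, and let $Y$ be as in (2.1). Moving the left strand across $O$ one puncture at a time gives $s_\omega=u_1\cdots u_n$. Here $u_l$ carries $p_1$ around $x_l$ inside a once punctured disc $R_l$ which contains neither $p_2$ nor $p_3$. These choices do not depend on $\lambda$. By Lemma 6.1, the algebra $\End_{\Sk(R_l)}(L(\omega))$ becomes finite dimensional when $\chi_l$ is imposed. Hence $f_l(u_l)=0$ for a nonzero polynomial $f_l$ which does not depend on $\lambda$.

Let $l\neq l'$. By Theorem 2.3, $\gr u_{l'}$ is a scalar multiple of the top degree term of a braid which carries $p_2$ around $x_{l'}$ in the complement of $R_l$. That braid commutes with $u_l$. So the $\gr u_l$ generate a nonzero finite dimensional commutative subalgebra of $A_\lambda$. This subalgebra has a homomorphism to the algebraic closure of $k$. Applying it to $\gr s_\omega$ and using Theorem 4.2, we obtain
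$$q^{2(\omega,\,\lambda-(2g-2)\rho)}=z_1\cdots z_n,\qquad f_l(z_l)=0.$$
Since $q$ is not a root of unity, $(\omega,\lambda)$ lies in a finite set which does not depend on $\lambda$.

Now let $\lambda$ be any dominant weight with $A_\lambda\neq0$, and put $J=J(\lambda)$. Apply the above to each $\zeta_a$ and to each $\varpi_i$ with $i\notin J$. There are then finitely many possibilities for $J$ and for the numbers (5.1). Lemma 5.1 completes the proof.\epf

\section{Appendix}

We list the admissible weights, by their coordinates, for the simply connected simple groups of rank at most two and $g\geq2$. The first line in each case gives the weights $\lambda^J$, for which $A_\lambda(\Sigma)\neq0$. The second gives the remaining admissible weights.

\medskip
\noindent{\bf Type A1}

\noindent $0$, $2g-2$.

\noindent $1$.

\medskip
\noindent{\bf Type A2}

\noindent $(0,0)$, $(3g-3,0)$, $(0,3g-3)$, $(2g-2,2g-2)$.

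\noindent $(1,0)$, $(0,1)$, $(1,1)$.

\medskip
\noindent{\bf Type B2}, with $\alpha_1$ long

\noindent $(0,0)$, $(3g-3,0)$, $(0,4g-4)$, $(2g-2,2g-2)$.

\noindent $(1,0)$, $(0,1)$, $(1,1)$, $(1,4g-5)$.

\medskip
\noindent{\bf Type G2}, with $\alpha_1$ short

\noindent $(0,0)$, $(5g-5,0)$, $(0,3g-3)$, $(2g-2,2g-2)$.

\noindent $(1,0)$, $(0,1)$, $(1,1)$.

\bigskip
\centerline{REFERENCES}
\medskip

\noindent [BBJ] D. Ben-Zvi, A. Brochier, and D. Jordan, Quantum character varieties and braided module categories, {\it Selecta Mathematica} {\bf 24} (2018), 4711-4748.

\medskip
\noindent [BFS] R. Bezrukavnikov, M. Finkelberg, and V. Schechtman, {\it Factorizable Sheaves and Quantum Groups}, Lecture Notes in Mathematics {\bf 1691}, Springer-Verlag (1998).

\medskip
\noindent [BGR] G. Bellamy, S. Gunningham, and S. Raskin, Projective generation for equivariant $D$-modules, {\it Transformation Groups} {\bf 27} (2022).

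\medskip
\noindent [BPS] C. Blanchet, M. Palmer, and A. Shaukat, Heisenberg homology on surface configurations, arXiv:2109.00515.

\medskip
\noindent [C] J. Cooke, Excision of skein categories and factorisation homology, {\it Advances in Mathematics} {\bf 414} (2023).

\medskip
\noindent [G] C.H. Goldberg, An exact sequence of braid groups, {\it Mathematica Scandinavica} {\bf 33} (1973), 69-82.

\medskip
\noindent [GG] J.R. G\'omez Garc\'{\i}a, HOMFLY parabolic restriction, defect skein theory and the Turaev coproduct, arXiv:2601.03196.

\medskip
\noindent [GJS] S. Gunningham, D. Jordan, and P. Safronov, The finiteness conjecture for skein modules, {\it Inventiones Mathematicae} {\bf 232} (2023), 301-363.

\medskip
\noindent [GJV] S. Gunningham, D. Jordan, and M. Vazirani, Skeins on tori, arXiv:2409.05613.

\medskip
\noindent [HP] J. Hoste and J.H. Przytycki, The Kauffman bracket skein module of $S^1\times S^2$, {\it Mathematische Zeitschrift} {\bf 220} (1995), 65-73.

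\medskip
\noindent [J] J.C. Jantzen, {\it Lectures on Quantum Groups}, Graduate Studies in Mathematics {\bf 6}, American Mathematical Society (1996).

\medskip
\noindent [JL] A. Joseph and G. Letzter, Separation of variables for quantized enveloping algebras, {\it American Journal of Mathematics} {\bf 116} (1994), 127-177.

\medskip
\noindent [L] G. Letzter, Quantum zonal spherical functions and Macdonald polynomials, {\it Advances in Mathematics} {\bf 189} (2004), 88-147.

\medskip
\noindent [PRV] K.R. Parthasarathy, R. Ranga Rao, and V.S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, {\it Annals of Mathematics} {\bf 85} (1967), 383-429.

\medskip
\noindent [RT] N.Yu. Reshetikhin and V.G. Turaev, Ribbon graphs and their invariants derived from quantum groups, {\it Communications in Mathematical Physics} {\bf 127} (1990), 1-26.

\medskip
\noindent [T] V.G. Turaev, Skein quantization of Poisson algebras of loops on surfaces, {\it Annales Scientifiques de l'\'Ecole Normale Sup\'erieure} {\bf 24} (1991), 635-704.

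\medskip
\noindent [V] D.A. Vogan, The algebraic structure of the representations of semisimple Lie groups I, {\it Annals of Mathematics} {\bf 109} (1979), 1-60.

\end{document}
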